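\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{tikz}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lrarr}{\leftrightarrow}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\In}{in}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\tikzset{rv/.style={circle, draw, thick, minimum size=7mm, inner sep=0.5mm}}
\tikzset{deg/.style={->, very thick, color=blue}}
\tikzset{beg/.style={<->, very thick, color=red}}

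\title{Classical--Quantum Gaps under Interventions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a directed acyclic graph with hidden variables admits quantum
interventional distributions that no single classical model reproduces if and
only if, in its canonical DAG, two observed vertices share a hidden parent and
have incomparable parent sets.  The same condition determines when
no-signalling resources can produce distributions that are not quantum.
\end{abstract}

\section{Introduction}

The \emph{interventional family} of a causal model lists the distributions of
its observed variables under every experiment that sets some of them to chosen
values; the observational distribution is one member.  If the model is based on
a directed acyclic graph (DAG) with latent vertices, then these vertices may
carry either random variables or quantum systems \citep{henson14}.  We say that
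the graph has an \emph{interventional gap} if some quantum model on it has a
family that no classical model on it reproduces.

Several small graphs are known to have a gap.  Besides the graph of
\citet{bell64}, they include the triangle \citep{fritz12}, the instrumental
graph \citep{himbeeck19, gachechiladze20} and the unrelated confounders graph
\citep{lauand24uc}.  \citet{lauand24fusion} posed the problem of combining
observational and experimental data on a general graph, and classified the 46
structures with three observed variables and parentless latent vertices.  For
observational data alone, the classification begun by \citet{henson14} has been
taken as far as six vertices in total \citep{khanna25}.  To our knowledge, no
criterion covering graphs of arbitrary size has been given in either setting.

The question is tied to a classical one.  Every interventional family obeys the
equalities of \citet{tian02} and the inequalities of \citet{kang06}.
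Constraints of this kind are complete when the graph is unknown
\citep{tian06}, but Kang and Tian point out that they are not complete for the
instrumental graph.  As we will see, quantum models obey them too, so a gap can
only come from constraints that are missing from this list.

In this paper we determine all the graphs that have an interventional gap.  The
number of variables is arbitrary, and latent vertices may have parents of their
own, which is known to matter for quantum models \citep{centeno24}.  In the
following theorem $\Cl(\D)$ and $\Qu(\D)$ are the classical and quantum families
on $\D$ (Definitions \ref{dfn:classical} and \ref{dfn:quantum}), and $\Ka(\D)$
consists of the families that satisfy the constraints just mentioned
(Definition \ref{dfn:K}).  A graph is \emph{laminar} if any two confounded
vertices have nested sets of parents in the canonical DAG (Definition
\ref{dfn:laminar}); this can be checked in polynomial time.

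\begin{thm} \label{thm:main}
Let $\D$ be a DAG with latent vertices, whose observed variables range over
arbitrary finite sets.
\begin{enumerate}[(a)]
\item If $\D$ is laminar, then $\Cl(\D) = \Qu(\D) = \Ka(\D)$.
\item If $\D$ is not laminar, then
$\Cl(\D) \subsetneq \Qu(\D) \subsetneq \Ka(\D)$.
\end{enumerate}
In (b), the first separation needs only one maximally entangled pair of qubits
and the second only one Popescu--Rohrlich box, in addition to classical
randomness.  No observed variable needs more than four states.
\end{thm}

It follows that every graph whose observational model has an inequality
constraint has an interventional gap (Corollary \ref{cor:ineq}).  Whether the
gap can always be seen without interventions is a separate question, which we
do not settle.

Section \ref{sec:basic} defines the graphs and the three models.  Section
\ref{sec:laminar} constructs a classical model for each family in $\Ka(\D)$ when
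$\D$ is laminar.  In Section \ref{sec:gap} we find a Bell experiment inside
every other graph and prove the theorem, and Section \ref{sec:fewer} discusses
smaller collections of experiments.

\section{Basic concepts for interventional models} \label{sec:basic}

Throughout, $\D$ is a DAG with observed vertices $V$ and latent vertices $L$.
Each $v \in V$ has a finite state-space $\X_v$, and $x$ denotes an element of
$\X_V = \prod_{v \in V} \X_v$.

\subsection{Laminar graphs and mDAGs}

For $v \in V$, let $A(v)$ consist of $v$ and of every latent vertex from which
there is a directed path to $v$ with no observed vertex other than $v$.

\begin{dfn} \label{dfn:mDAG}
The \emph{parents} $\pa(v)$ of $v \in V$ are the observed vertices that have an
edge into $A(v)$; we write $u \to v$ if $u \in \pa(v)$, and put
$\pa(C) = \bigcup_{v \in C} \pa(v)$.  A set $F \subseteq V$ is a \emph{face} if
the sets $A(v)$, $v \in F$, have a common element, and a maximal face is a
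\emph{facet}.  Distinct vertices $u,v$ are \emph{siblings}, written
$u \lrarr v$, if $\{u,v\}$ is a face.
\end{dfn}

The relation $\to$ is acyclic, and together with the faces it forms the
\emph{mDAG} of $\D$ \citep{evans16}.  The \emph{canonical DAG} has these
directed edges and one parentless latent vertex for each facet, whose children
are the members of that facet.

\begin{dfn} \label{dfn:laminar}
Let $\In(v)$ consist of the parents of $v$ and the facets that contain $v$.  We
say that $\D$ is \emph{laminar} if
\[
u \lrarr v \quad \Longrightarrow \quad
\In(u) \subseteq \In(v) \ \text{ or } \ \In(v) \subseteq \In(u).
\]
\end{dfn}

There are at most $|V|+|L|$ facets, since each has the form
$\{v : n \in A(v)\}$ for some vertex $n$.  The condition can therefore be tested
in polynomial time.

\begin{exm} \label{exm:chain}
Take the chain $a \to b \to c$.  With $a \lrarr c$ it becomes the front-door
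graph, which is laminar.  With $b \lrarr c$ it becomes the instrumental graph,
which is not, because $\pa(b) = \{a\}$ and $\pa(c) = \{b\}$.  For the same
reason the chain with the single facet $\{a,b,c\}$ is not laminar, although it
places no restriction on the observational distribution.  Adding $a \to c$ to
this last graph makes it laminar.
\end{exm}

\subsection{Classical and quantum models}

It is convenient to distinguish the value $x_v$ that a vertex sends to its
children from the \emph{outcome} that its own mechanism produces, as in the
split graphs of \citet{richardson13}.  We write $a_v(x)$ for the outcome at $v$
when the values sent are given by $x$.  The interventional family is then
\begin{equation} \label{eqn:q}
q_C(x) = \Prob\big(a_v(x) = x_v \text{ for all } v \in C\big),
\qquad C \subseteq V, \; x \in \X_V .
\end{equation}
In the usual notation, $q_C(x)$ is the probability of $X_C = x_C$ under
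$\mathrm{do}(X_{V \setminus C} = x_{V \setminus C})$.  In particular $q_V$ is
the observational distribution.

\begin{dfn} \label{dfn:classical}
A \emph{classical model} consists of independent random variables $U_n$, for
$n \in V \cup L$, and measurable functions $f_v$, with
$a_v(x) = f_v(x_{\pa(v)}, U_{A(v)})$.  The collection of resulting families is
$\Cl(\D)$.
\end{dfn}

This is a structural equation model on $\D$ in which the latent variables have
been substituted out.  Every such choice of $f_v$ arises in that way, because a
latent vertex can pass on everything it receives.  We may always take each $U_n$
to have finitely many values, by the argument of \citet{rosset18}: the vector
$q$ is the mean of a bounded function of $U_n$, so Carath\'eodory's theorem lets
us replace the laws of the $U_n$, one at a time, with finitely supported ones.

\begin{dfn} \label{dfn:quantum}
In a \emph{quantum model}, each edge of $\D$ that leaves a latent vertex carries
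a finite-dimensional quantum system.  Each latent vertex applies a channel from
its incoming systems to its outgoing ones, and each $v \in V$ measures its
incoming systems to obtain an outcome $a_v(x) \in \X_v$.  The channel or
measurement at a vertex may depend on the values sent along the edges of $\D$
that enter it from observed vertices.  The collection of resulting families is
$\Qu(\D)$.
\end{dfn}

Finite classical variables can be sent as basis states, so
$\Cl(\D) \subseteq \Qu(\D)$.  The next lemma lets us treat the two kinds of
model together.  It is a standard dilation, and is proved in Appendix
\ref{sec:dilation}.

\begin{lem} \label{lem:rep}
For any quantum model there are finite-dimensional Hilbert spaces $H_n$ and unit
vectors $\psi_n \in H_n$, for $n \in V \cup L$, and orthogonal projectors
$\Pi_v^t(x)$ on $\bigotimes_n H_n$, for $v \in V$ and $t \in \X_v$, with the
following properties.  Here $\Psi = \bigotimes_n \psi_n$.
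\begin{enumerate}[(i)]
\item $\Pi_v^t(x)$ acts only on the factors in $A(v)$, it depends on $x$ only
through $x_{\pa(v)}$, and $\sum_t \Pi_v^t(x) = I$.
\item For each $x$ the projectors $\Pi_v^t(x)$ commute, and
$\Prob(a(x) = t_V) = \langle \Psi, \prod_v \Pi_v^{t_v}(x) \Psi \rangle$.
\end{enumerate}
A classical model has such a representation in which all the projectors are
diagonal in one product basis.
\end{lem}

\subsection{Constraints}

Call two sets $C, C' \subseteq V$ \emph{unconfounded} if they are disjoint and
no member of $C$ is a sibling of a member of $C'$.

\begin{dfn} \label{dfn:K}
Let $\Ka(\D)$ be the collection of real arrays $q = (q_C(x))$ such that:
\begin{enumerate}[(K1)]
\item $q_\emptyset = 1$, and $q_C(x)$ depends only on $x_{C \cup \pa(C)}$;
\item $q_{C \cup C'} = q_C \, q_{C'}$ whenever $C$ and $C'$ are unconfounded;
\item $\sum_{x_v} q_C(x) = q_{C \setminus \{v\}}(x)$ whenever
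$v \in C \setminus \pa(C)$;
\item for every $J \subseteq V$ and every $x$, we have
$m_J(x) := \sum_{C \supseteq J} (-1)^{|C \setminus J|} q_C(x) \geq 0$.
\end{enumerate}
\end{dfn}

The equalities are those of \citet{tian02}, and (K4) is from Lemma 4 of
\citet{kang06}.  M\"obius inversion gives
$q_C(x) = \sum_{J \supseteq C} m_J(x)$.

An \emph{outcome system} specifies a law for $a(x)$ for each $x$, in such a way
that:
\begin{enumerate}[(O1)]
\item the law of $a_C(x)$ depends on $x$ only through $x_{\pa(C)}$;
\item $a_C(x)$ and $a_{C'}(x)$ are independent whenever $C$ and $C'$ are
unconfounded.
\end{enumerate}
These are the no-signalling and independence conditions of the graph.  By Lemma
\ref{lem:rep}, every classical or quantum model gives an outcome system.

\begin{lem} \label{lem:QK}
The family \eqref{eqn:q} of an outcome system belongs to $\Ka(\D)$.  In
particular, $\Qu(\D) \subseteq \Ka(\D)$.
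\end{lem}

\begin{proof}
Conditions (K1) and (K2) follow from (O1) and (O2).  If
$v \in C \setminus \pa(C)$, then the law of $a_C(x)$ does not vary with $x_v$,
and summing over $x_v$ gives (K3).  Finally, $m_J(x)$ is the probability that
$\{v : a_v(x) = x_v\}$ equals $J$.
\end{proof}

The family does not usually determine the law of $a(x)$, since an experiment
that sets a variable hides its outcome.  We need to know how much can be
recovered.  Say that $v$ is \emph{terminal} if it is not a parent of any vertex
with more than one state.

\begin{lem} \label{lem:visible}
Two outcome systems with the same family give, for each $x$, the same joint law
to the following variables: the outcome $a_v(x)$ of each vertex that is terminal
or binary, and the indicator of $\{a_v(x) = x_v\}$ for each other vertex.
\end{lem}

\begin{proof}
Let $T$ be the set of terminal vertices, and let $x'$ agree with $x$ outside
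$T$.  Applying (O1) to the vertices with more than one state shows that $a(x')$
has the same law as $a(x)$.  Hence, for $C \supseteq T$,
\[
q_C(x') = \Prob\big(a_T(x) = x'_T, \text{ and } a_v(x) = x_v
\text{ for all } v \in C \setminus T\big).
\]
Inclusion--exclusion now gives the joint law of $a_T(x)$ and the indicators.
For a binary vertex, the indicator determines the outcome.
\end{proof}

The last step is the familiar reason why the effect of a binary treatment on the
treated is identified by observation and experiment together
\citep{shpitser09}.

\section{Laminar graphs} \label{sec:laminar}

In this section $\D$ is laminar.  Order $V$ by the number of ancestors under
$\to$, breaking ties by $|\In(v)|$ and then arbitrarily.  This order $<$ is
topological, and $\In(u) \subsetneq \In(v)$ implies $u < v$.  Put
\[
B(v) = \{u < v : u \lrarr v\}, \qquad R(v) = \{u : u < v\} \setminus B(v).
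\]
If $u \in B(v)$, then laminarity gives $\In(u) \subseteq \In(v)$.  Thus
$\pa(u) \subseteq \pa(v)$, and every facet containing $u$ contains $v$, so every
sibling of $u$ other than $v$ is a sibling of $v$.  It follows that:
\begin{enumerate}[(L1)]
\item $\pa(B(v) \cup \{v\}) = \pa(v)$, and $B(u) \subseteq B(v)$ for
$u \in B(v)$;
\item $B(v) \cup \{v\}$ and $R(v)$ are unconfounded, and $B(w) \subseteq R(v)$
for $w \in R(v)$.
\end{enumerate}

For each $u$, choose a facet $F_u \ni u$ and a vertex
$n \in \bigcap_{w \in F_u} A(w)$, and include an independent uniform variable
$\xi_u$ in $U_n$.  If $u \in B(v) \cup \{v\}$ then $v \in F_u$, so $\xi_u$ is
available to $v$.  Each vertex can therefore repeat the calculations of its
earlier siblings, which is also the idea behind the edge-adding rule of
\citet{henson14}.

\begin{prop} \label{prop:laminar}
If $\D$ is laminar, then $\Ka(\D) \subseteq \Cl(\D)$.
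\end{prop}

\begin{proof}
Let $q \in \Ka(\D)$.  Working through the vertices in order, we define $a_v(x)$
as a function of $x_{\pa(v)}$ and $\xi_{B(v) \cup \{v\}}$.  The induction
hypothesis is that \eqref{eqn:q} holds for all $x$ and all sets $C$ of vertices
already treated.

Let $v$ be the next vertex, and put $B_1 = B(v) \cap \pa(v)$ and
$B_2 = B(v) \setminus \pa(v)$.  For $T \subseteq B_1$, define
\[
\pi(T, x) = \sum_{T \subseteq S \subseteq B_1} (-1)^{|S \setminus T|}
q_{S \cup B_2 \cup \{v\}}(x),
\qquad
\pi_0(T, x) = \sum_{T \subseteq S \subseteq B_1} (-1)^{|S \setminus T|}
q_{S \cup B_2}(x).
\]
The first of these is the sum of $m_J(x)$ over the sets $J$ with
$J \cap B_1 = T$ and $J \supseteq B_2 \cup \{v\}$, so it is non-negative.  By
(K1) and (L1), it depends only on $T$, $x_{\pa(v)}$, $x_{B_2}$ and $x_v$.  Since
$v \notin \pa(v)$, condition (K3) gives $\sum_{x_v} \pi(T,x) = \pi_0(T,x)$.

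Let $T(x) = \{u \in B_1 : a_u(x) = x_u\}$.  The induction hypothesis and
inclusion--exclusion give
\[
\pi_0(T,x) = \Prob\big(T(x) = T, \; a_{B_2}(x) = x_{B_2}\big).
\]
By (L1), both $T(x)$ and $a_{B_2}(x)$ are functions of $x_{\pa(v)}$ and
$\xi_{B(v)}$.  Let $v$ compute them, and then use $\xi_v$ to output $t$ with
probability $\pi/\pi_0$, evaluated at $T = T(x)$ with $(x_{B_2}, x_v)$ replaced
by $(a_{B_2}(x), t)$.  The output is arbitrary if the denominator vanishes.  We
then have
\[
\Prob\big(T(x) = T, \; a_{B_2}(x) = x_{B_2}, \; a_v(x) = x_v\big) = \pi(T,x).
\]
Summing over $T \supseteq S$ proves \eqref{eqn:q} for
$C = S \cup B_2 \cup \{v\}$, for any $S \subseteq B_1$.  No outcome in
$B(v) \cup \{v\}$ depends on $x_{B_2}$, so we may sum over any of these
coordinates and use (K3).  This proves \eqref{eqn:q} whenever
$v \in C \subseteq B(v) \cup \{v\}$.

Any remaining set has the form $C \cup C'$, with $C$ as above and
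$C' \subseteq R(v)$.  By (L1) and (L2), the outcomes in $C$ and in $C'$ use
disjoint sets of the variables $\xi_u$, so they are independent.  By (L2) and
(K2) we also have $q_{C \cup C'} = q_C \, q_{C'}$, which completes the
induction.
\end{proof}

The same ordering describes the observational distributions.

\begin{prop} \label{prop:obs}
If $\D$ is laminar, then $\{q_V : q \in \Cl(\D)\}$ is the model of the DAG on
$V$ in which $v$ has parents $\pa(v) \cup B(v)$.
\end{prop}

\begin{proof}
By (K3), the margin of $q_V$ on an initial segment $C$ of the order is $q_C$.
By (K2) and (L2), the conditional probability of $x_v$ given its predecessors is
therefore $q_{B(v) \cup \{v\}}(x) / q_{B(v)}(x)$ wherever it is defined.  This
depends only on $x_v$ and $x_{\pa(v) \cup B(v)}$, so $q_V$ is in the DAG model.

Conversely, suppose that $p(x) = \prod_v p(x_v \mid x_{\pa(v) \cup B(v)})$.  Let
$v$ use $\xi_v$ to draw $a_v(x)$ from its factor, with the outcomes $a_u(x)$
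substituted for $x_u$ when $u \in B(v) \setminus \pa(v)$.  This is possible by
(L1), and gives $q_V = p$.
\end{proof}

\section{Graphs that are not laminar} \label{sec:gap}

We now show that a failure of laminarity always produces one of four
configurations, and that each of them contains a Bell experiment.  The
difficulty is that a classical explanation may use every edge of the graph, and
that Lemma \ref{lem:visible} limits what can be observed about a vertex that has
children.

\subsection{Four configurations}

\begin{lem} \label{lem:config}
If $\D$ is not laminar, then it contains at least one of the following (see
Figure \ref{fig:config}).
\begin{enumerate}[(A)]
\item Siblings $u,v$, with $z \in \pa(u) \setminus \pa(v)$ and
$z' \in \pa(v) \setminus \pa(u)$.
\item Distinct vertices $w \lrarr u \lrarr v$ such that $w,v$ are not siblings,
with $z \in \pa(v) \setminus \pa(u)$.
\item Distinct vertices $w \lrarr u \lrarr v \lrarr w'$ such that $w,v$ are not
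siblings and $u,w'$ are not siblings.
\item A set $N \subseteq V$ with $|N| \geq 3$ that is not a face, although all
its proper subsets are.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (D) does not occur, so that every set of pairwise siblings is a
face.  Take siblings $u,v$ such that $\In(u)$ and $\In(v)$ are incomparable.
Either $u$ has a parent outside $\pa(v)$, or it lies in a facet $F$ that omits
$v$.  In the second case $F \cup \{v\}$ is not a face, so some
$w \in F \setminus \{u\}$ is not a sibling of $v$.  The same alternatives hold
with $u$ and $v$ exchanged.  Two parents give (A), a parent and a facet give
(B), and two facets give (C).
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth, node distance=14mm]
\begin{scope}
\node[rv] (u) {$u$};
\node[rv, right of=u] (v) {$v$};
\node[rv, above of=u] (z) {$z$};
\node[rv, above of=v] (y) {$z'$};
\draw[deg] (z) -- (u); \draw[deg] (y) -- (v); \draw[beg] (u) -- (v);
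\node at (0.7,-0.9) {(A)};
\end{scope}
\begin{scope}[xshift=3.5cm]
\node[rv] (u) {$u$};
\node[rv, right of=u] (v) {$v$};
\node[rv, above of=u] (w) {$w$};
\node[rv, above of=v] (z) {$z$};
\draw[beg] (w) -- (u); \draw[deg] (z) -- (v); \draw[beg] (u) -- (v);
\node at (0.7,-0.9) {(B)};
\end{scope}
\begin{scope}[xshift=7cm]
\node[rv] (u) {$u$};
\node[rv, right of=u] (v) {$v$};
\node[rv, above of=u] (w) {$w$};
\node[rv, above of=v] (y) {$w'$};
\draw[beg] (w) -- (u); \draw[beg] (y) -- (v); \draw[beg] (u) -- (v);
\node at (0.7,-0.9) {(C)};
\end{scope}
\begin{scope}[xshift=10.5cm]
\node[rv] (u) {$u$};
\node[rv, right of=u] (v) {$v$};
\node[rv] (w) at (0.7,1.4) {$w$};
\draw[beg] (w) -- (u); \draw[beg] (w) -- (v); \draw[beg] (u) -- (v);
\node at (0.7,-0.9) {(D)};
\end{scope}
\end{tikzpicture}
\caption{The configurations of Lemma \ref{lem:config}, with $|N|=3$ in (D).
Further edges are allowed unless the lemma excludes them.  We may have $z=v$ or
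$z'=u$ in (A), and $z=w$ or $z=u$ in (B).}
\label{fig:config}
\end{figure}

\subsection{Bell inequalities with hidden settings}

Fix a representation as in Lemma \ref{lem:rep}.  For $S \subseteq V \cup L$, let
$E_S$ be the product of the projectors onto $\psi_n$ for $n \in S$.  A vector
$\Phi$ \emph{avoids} $S$ if $E_S \Phi = \Phi$, and it \emph{lives on} $S$ if it
avoids the complement of $S$.  We use three facts repeatedly.
\begin{itemize}
\item If an operator $O$ acts only on $S$, then $O\Psi$ lives on $S$.
\item A vector that lives on both $S$ and $S'$ lives on $S \cap S'$.
\item If two events concerning $a(x)$ agree with probability one, then their
projectors satisfy $P\Psi = P'\Psi$.  Indeed, $\|(P-P')\Psi\|^2$ is the
probability that exactly one of them occurs.
\end{itemize}

The next lemma adapts the inequalities of \citet{clauser69} and
\citet{cirelson80}.  A setting may be either a value that is sent, or an event
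on which we condition.

\begin{lem} \label{lem:bell}
Let $S,T$ be disjoint sets of vertices.  For $i,j \in \{0,1\}$, let $P_i, R_j$
be projectors and let $X_i, Y_j$ be Hermitian operators of norm at most one.
Suppose that:
\begin{enumerate}[(i)]
\item $P_i$ and $X_i$ act trivially on $T$, and $P_i\Psi$ is non-zero and lives
on $S$;
\item $R_j$ and $Y_j$ act trivially on $S$, and $R_j\Psi$ is non-zero and lives
on $T$;
\item for each pair $(i,j)$, the four operators $P_i, R_j, X_i, Y_j$ commute.
\end{enumerate}
Define
\[
c_{ij} = \frac{\langle \Psi, P_i R_j X_i Y_j \Psi \rangle}
{\langle \Psi, P_i R_j \Psi \rangle},
\qquad
\sigma = c_{00} + c_{01} + c_{10} - c_{11}.
\]
Then $\sigma \leq 2\sqrt{2}$.  If the operators are all diagonal in one product
basis, then $\sigma \leq 2$.
\end{lem}

When no projectors $P_i$ are mentioned we take $P_i = I$ and $S = \emptyset$,
and similarly for $R_j$ and $T$.  To verify (i) and (ii) in configuration (D),
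we need one more tool.

\begin{lem} \label{lem:and}
Let $S_1, S_2, S_3$ partition $V \cup L$.  Let $P$ be a projector that acts
trivially on $S_2$, with $P\Psi \neq 0$, and let $\Phi$ be a vector that avoids
$S_3$.  If $P\Phi$ avoids $S_1$ and $\|P\Phi\| = \|P\Psi\| \, \|\Phi\|$, then
$\Phi$ avoids $S_1$.
\end{lem}

This is an equality case of the inequality of \citet{finner92}, whose quantum
version is due to \citet{renou19}.  Both lemmas are proved in Appendix
\ref{sec:other}.

\subsection{Protocols}

A \emph{box of strength} $\eta \in [0,1]$ takes input bits $i,j$ from two
parties, and returns bits $r,s$ to them with probability
$\frac14\{1 + (-1)^{r+s+ij}\eta\}$.  Each output is uniform whatever the inputs,
and the expectation of $(-1)^{r+s}$ is $(-1)^{ij}\eta$.  Measurements on a
maximally entangled pair of qubits give $\eta = 1/\sqrt2$ \citep{clauser69},
and $\eta = 1$ is the box of \citet{popescu94}.

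A \emph{protocol} uses one box, whose first and second parties are siblings $u$
and $v$, and some independent bits, each shared by the members of a face.  A
vertex computes its outcome, and its input to the box if it has one, from the
values of its parents and the bits it holds or receives from the box.

A protocol defines an outcome system.  Condition (O1) holds because neither
output of the box, taken alone, depends on the inputs.  Condition (O2) holds
because unconfounded sets share no bit and cannot hold opposite ends of the box.
Its family $q^\eta$ therefore lies in $\Ka(\D)$.  Moreover
$q^{1/\sqrt2} \in \Qu(\D)$: a vertex in $A(u) \cap A(v)$ prepares the two
qubits, and the latent vertices forward the qubits, bits and parent values to
their destinations.

We say that $\D$ \emph{separates} if some protocol has
$q^{1/\sqrt2} \notin \Cl(\D)$ and some protocol has $q^1 \notin \Qu(\D)$.

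The following conventions apply in all the proofs below.  Vertices that are not
mentioned have one state, and a vertex whose only role is that of $z$ or $z'$ is
binary with outcome $0$.  Unspecified coordinates of $x$ are held at a fixed
state.  We suppose that a classical or quantum model reproduces $q^\eta$, and
work in its representation.  Lemma \ref{lem:visible} allows us to calculate its
probabilities from the protocol.  The \emph{sign} of an outcome bit $t$ is the
observable $(-1)^t$.  If Lemma \ref{lem:bell} applies with $\sigma = 4\eta$,
then $\D$ separates, since $2\sqrt2 > 2$ and $4 > 2\sqrt2$.

\begin{prop} \label{prop:A}
If $\D$ contains (A), then it separates.
\end{prop}

\begin{proof}
Let $u$ and $v$ be binary.  They feed $x_z$ and $x_{z'}$ respectively to the
box, and report its outputs.  Note that $z \neq z'$.  Let $x^{ij}$ have
$x_z = i$ and $x_{z'} = j$.  The sign $X_i$ of $a_u(x^{ij})$ does not depend on
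$j$, and the sign $Y_j$ of $a_v(x^{ij})$ does not depend on $i$.  Both vertices
are binary, so Lemma \ref{lem:visible} gives $c_{ij} = (-1)^{ij}\eta$, even if
one is a parent of the other.  Hence $\sigma = 4\eta$.
\end{proof}

Instances of this argument for the instrumental graph are given by
\citet{gachechiladze20}; see also \citet{himbeeck19}.

\begin{prop} \label{prop:B}
If $\D$ contains (B), then it separates.
\end{prop}

\begin{proof}
Let $w,u,v$ be binary, and let $w$ and $u$ share a fair bit $\alpha$.  The
vertex $w$ reports $\alpha$, while $u$ and $v$ feed $\alpha$ and $x_z$
respectively to the box and report its outputs.  Let $x^j$ have $x_z = j$.  The
sign $X$ of $a_u(x^j)$ does not depend on $j$; let $Y_j$ be the sign of
$a_v(x^j)$.  Recall that $A(w) \cap A(v) = \emptyset$.

If $z \notin \pa(w)$, then $P_i = \Pi_w^i(x^j)$ does not depend on $j$ either.
Lemma \ref{lem:bell} applies with $S = A(w)$ and $X_0 = X_1 = X$, and
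$\sigma = 4\eta$.

We may now assume that $\D$ contains no instance of (A), and no instance of (B)
with $z \notin \pa(w)$.  In particular $z \in \pa(w)$, so a rival model can vary
the outcome at $w$ with $j$.  We treat the two separations in turn.

First take $\eta = 1$, and let $Z$ be the sign of $a_w(x^1)$.  With probability
one we have $a_u = a_v$ at $x^0$, and $a_u = a_v \oplus a_w$ at $x^1$.  Hence
\[
Y_0 \Psi = X \Psi = Y_1 Z \Psi, \qquad \text{and so} \qquad
Z\Psi = Y_1 Y_0 \Psi .
\]
This vector lives on both $A(w)$ and $A(v)$, so it is a multiple of $\Psi$.
That is impossible, because $a_w(x^1)$ is a fair bit.  Thus
$q^1 \notin \Qu(\D)$.

For the other separation we first check that $v$ is terminal.  It is not a
parent of $z$, by acyclicity.  It is not a parent of $u$, as otherwise
$v \in \pa(u) \setminus \pa(v)$ and we would have (A).  Nor is it a parent of
$w$.  If it were, then $v \in \pa(w) \setminus \pa(u)$ and $v \notin \pa(v)$,
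so the reversed path $v \lrarr u \lrarr w$ would be an instance of (B) of the
kind already treated.

Give $v$ a third state $\bot$, and let $u$ and $v$ share a further bit $f$ with
$\Prob(f=1) = 2/3$.  When $f=1$, let $u$ report $\alpha$ and let $v$ report
$\bot$; when $f=0$ they act as before.  Suppose that a classical model
reproduces this family.  On the event $G_j = \{a_v(x^j) = \bot\}$ we have
$a_w(x^j) = a_u$ almost surely, so $a_w(x^0) = a_w(x^1)$ almost surely on
$G_0 \cap G_1$.  This intersection has probability at least $1/3$.  It is
determined by $U_{A(v)}$, so it is independent of $(a_w(x^0), a_w(x^1))$.
Therefore $a_w(x^0) = a_w(x^1)$ almost surely.

Apply Lemma \ref{lem:bell} with $S = A(w)$ and $P_i = \Pi_w^i(x^0)$, and with
$Y_j$ extended to take the value $+1$ on $\bot$.  We obtain
\[
c_{ij} = \tfrac23 (-1)^i + \tfrac13 (-1)^{ij} \eta,
\qquad \sigma = \tfrac43 (1 + \eta).
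\]
This exceeds $2$ when $\eta = 1/\sqrt2$, so $q^{1/\sqrt2} \notin \Cl(\D)$.
\end{proof}

In the next case a setting is certified by having two vertices report it.  This
device is due to \citet{fritz12}, and \citet{evans23} applies it to bidirected
four-cycles in order to find inequality constraints.

\begin{prop} \label{prop:C}
If $\D$ contains (C), then it separates.
\end{prop}

\begin{proof}
We may assume that (B) does not occur.  Applying this to the paths
$w \lrarr u \lrarr v$ and $u \lrarr v \lrarr w'$, in both directions, shows that
$\pa(u) = \pa(v)$ and that this set contains $\pa(w)$ and $\pa(w')$.  It
contains neither $u$ nor $v$, so both of these vertices will be terminal.

Let $w,u$ share a fair bit $\alpha$, and let $v,w'$ share a fair bit $\beta$.
The binary vertices $w$ and $w'$ report $\alpha$ and $\beta$.  The vertices $u$
and $v$ feed $\alpha$ and $\beta$ to the box, and report $(\alpha,r)$ and
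$(\beta,s)$.

Fix any $x$.  Let $P_i$ and $R_j$ be the projectors for the first bits of $a_u$
and $a_v$ to equal $i$ and $j$, and let $X_0 = X_1$ and $Y_0 = Y_1$ be the signs
of their second bits.  Then $P_i \Psi = \Pi_w^i \Psi$ lives on
$S = A(u) \cap A(w)$, which is disjoint from $A(v)$.  Similarly $R_j\Psi$ lives
on $T = A(v) \cap A(w')$, which is disjoint from $A(u)$.  Lemma \ref{lem:bell}
applies, with $\sigma = 4\eta$.
\end{proof}

In the last configuration the directed edges within $N$ are arbitrary, so a
vertex that reported its setting might reveal it to the other party.  We instead
certify a setting through its product with another bit.  Such a product was used
for the triangle without directed edges by \citet{weilenmann18}.

\begin{prop} \label{prop:D}
If $\D$ contains (D), then it separates.
\end{prop}

\begin{proof}
Let $u$ and $v$ be the penultimate and last members of $N$ in a topological
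order, and put $W = N \setminus \{u,v\}$.  Then $W \neq \emptyset$ and
$u \lrarr v$.  The members of $W$ will be binary.  Partition $V \cup L$ into
\[
S = A(u) \setminus A(v), \qquad M = A(u) \cap A(v), \qquad
T = (V \cup L) \setminus A(u).
\]
Operators belonging to $u$ act trivially on $T$, and those belonging to $v$ act
trivially on $S$.  Since $N$ is not a face, $M$ is disjoint from
$\bigcap_{w \in W} A(w)$.  Consequently:
\begin{equation} \label{eqn:agree}
\text{if the outcomes in $W$ agree almost surely, then $\Pi_w^1\Psi$ avoids $M$
for $w \in W$.}
\end{equation}
Let the face $N \setminus \{v\}$ share a fair bit $\alpha$, which $u$ feeds to
the box.

\medskip
\noindent\emph{Case 1: $u \notin \pa(v)$.}
Both $u$ and $v$ are terminal.  Let the face $N \setminus \{u\}$ share a fair
bit $\beta$, which $v$ feeds to the box.  Each member of $W$ reports
$\alpha\beta$, while $u$ and $v$ report $(\alpha,r)$ and $(\beta,s)$.

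Fix any $x$, and define $P_i, R_j, X_i, Y_j$ as in the proof of Proposition
\ref{prop:C}.  By \eqref{eqn:agree}, the vector $P_1R_1\Psi = \Pi_w^1\Psi$
avoids $M$.  Its squared norm is $1/4 = \|P_1\Psi\|^2 \|R_1\Psi\|^2$.  Apply
Lemma \ref{lem:and} with $(S_1,S_2,S_3) = (M,S,T)$, $P = R_1$ and
$\Phi = P_1\Psi$.  It shows that $P_1\Psi$ avoids $M$, and hence lives on $S$.
The same is then true of $P_0\Psi = \Psi - P_1\Psi$.

Applying the lemma again with $(M,T,S)$, $P = P_1$ and $\Phi = R_1\Psi$ shows
that $R_1\Psi$ and $R_0\Psi$ live on $T$.  Lemma \ref{lem:bell} now applies,
with $\sigma = 4\eta$.

\medskip
\noindent\emph{Case 2: $u \in \pa(v)$.}
Let $\X_u = \{0,1,\bot\}$, let $v$ be binary, and let $u$ and $v$ share a bit
$f$ with $\Prob(f=1) = 1/8$.  Each member of $W$ reports $\alpha$.  The vertex
$u$ reports $\bot$ if $\alpha = f = 1$, and otherwise reports $r$.  If
$x_u \in \{0,1\}$, then $v$ feeds $x_u$ to the box and reports $s$.  If
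$x_u = \bot$, then $v$ reports $f$.

Let $x^t$ have $x_u = t$.  The projectors of $u$ and of the members of $W$ do
not depend on $t$.  Fix $w \in W$, and put $P_i = \Pi_w^i$ and
$F = \Pi_v^1(x^\bot)$.  By \eqref{eqn:agree}, $P_1\Psi$ avoids $M$.  Lemma
\ref{lem:visible} at $x^\bot$ gives
\[
F P_1 \Psi = \Pi_u^\bot \Psi, \qquad
\|F P_1 \Psi\|^2 = \tfrac1{16} = \|F\Psi\|^2 \, \|P_1\Psi\|^2 .
\]
The vector $\Pi_u^\bot\Psi$ avoids $T$.  Hence Lemma \ref{lem:and}, with
$(S_1,S_2,S_3) = (T,S,M)$, $P = F$ and $\Phi = P_1\Psi$, shows that $P_1\Psi$
avoids $T$.  Both $P_1\Psi$ and $P_0\Psi$ therefore live on $S$.

Apply Lemma \ref{lem:bell} with $R_j = I$ and with the empty set as its second
set of vertices.  Take $X_0 = X_1 = \Pi_u^0 - \Pi_u^1$, and let $Y_j$ be the
sign of $a_v(x^j)$.  The family does not determine $c_{ij}$ exactly, but for
$j \in \{0,1\}$ we can write
\[
\Pi_u^0 - \Pi_u^1 = (-1)^j (2\Pi_u^j - I) + (-1)^j \Pi_u^\bot .
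\]
The contribution of the first term to $c_{ij}$ is determined by Lemma
\ref{lem:visible} at $x^j$.  It equals $\eta$ when $i=0$, and
$\frac78(-1)^j\eta$ when $i=1$; here we use that $s$ is uniform given
$\alpha = f = 1$.  The contribution of the second term is at most
$\Prob(a_u = \bot \mid a_w = i)$ in absolute value, which is $0$ when $i=0$ and
$1/8$ when $i=1$.  Thus
\[
\sigma \geq 2\eta + 2\left(\tfrac78 \eta - \tfrac18\right)
= \frac{15\eta - 1}{4}.
\]
This exceeds $2$ when $\eta = 1/\sqrt2$, and exceeds $2\sqrt2$ when $\eta = 1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We always have $\Cl(\D) \subseteq \Qu(\D) \subseteq \Ka(\D)$, the second
inclusion being Lemma \ref{lem:QK}.  If $\D$ is laminar, then Proposition
\ref{prop:laminar} shows that the three collections coincide.

Otherwise $\D$ contains one of the configurations of Lemma \ref{lem:config}, and
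it separates by Propositions \ref{prop:A}--\ref{prop:D}.  This gives one family
in $\Qu(\D) \setminus \Cl(\D)$ and another in $\Ka(\D) \setminus \Qu(\D)$.  Each
protocol uses one box, and no variable with more than four states.
\end{proof}

\begin{cor} \label{cor:ineq}
If the classical observational model of $\D$ has a non-trivial inequality
constraint, then $\D$ has an interventional gap.
\end{cor}

\begin{proof}
A DAG model without latent variables has no such constraints, so $\D$ is not
laminar by Proposition \ref{prop:obs}.
\end{proof}

By \citet{evans23}, the hypothesis holds exactly when the observational model is
not that of a DAG on $V$.  Example \ref{exm:chain} shows that the converse of
the corollary is false.

\begin{rmk}
The separations persist on larger state-spaces.  Let the new states never occur
as outcomes, and let children treat them as an old state; a model for the
enlarged family then restricts to one for the original.  The quantum violations
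also survive a small amount of noise.  For fixed state-spaces, Carath\'eodory's
theorem bounds the number of values of each $U_n$, so the set of classical
families is compact.
\end{rmk}

\begin{rmk}
Of the 46 unlabelled mDAGs on three vertices, 17 are not laminar.  One has a
single bidirected edge, nine have two, six have three bidirected edges but no
face of size three, and one has a face of size three.  This agrees with
\citet{lauand24fusion}, who find 16 structures in addition to the triangle
without directed edges.
\end{rmk}

\section{Extension to fewer experiments} \label{sec:fewer}

Suppose that only some of the interventional distributions are available.  Part
(a) of Theorem \ref{thm:main} still applies: on a laminar graph, any selection
of distributions from a quantum model has a classical explanation.  By Lemma
\ref{lem:QK} the same is true of any other theory whose outcomes satisfy (O1)
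and (O2).

Part (b) does not carry over, as the chain with a single facet in Example
\ref{exm:chain} shows.  Our proofs use interventions to hold fixed the value
that a vertex sends while its own outcome varies.  Without them, a classical
model can use the directed edges to communicate the settings of the Bell
experiment.  We therefore leave open whether every graph with an observational
inequality constraint has an observational gap, a question raised by
\citet{lauand24uc}.

There is also a finer notion of gap, in which each distribution in the family is
classical when taken alone and only their combination is not.
\citet{lauand24fusion} establish this for their 16 graphs.  Theorem
\ref{thm:main} shows that it requires a graph that is not laminar, but we have
not characterized the graphs for which it occurs.

\begin{thebibliography}{99}

\bibitem[Bell(1964)]{bell64}
J.~S. Bell. On the Einstein Podolsky Rosen paradox. \emph{Physics},
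1:195--200, 1964.

\bibitem[Centeno and Wolfe(2024)]{centeno24}
D.~Centeno and E.~Wolfe. Distinguishing quantum causal scenarios with
indistinguishable classical analogs: the significance of intermediate latents.
arXiv:2412.10238, 2024.

\bibitem[Cirel'son(1980)]{cirelson80}
B.~S. Cirel'son. Quantum generalizations of Bell's inequality. \emph{Letters in
Mathematical Physics}, 4:93--100, 1980.

\bibitem[Clauser et~al.(1969)]{clauser69}
J.~F. Clauser, M.~A. Horne, A.~Shimony, and R.~A. Holt. Proposed experiment to
test local hidden-variable theories. \emph{Physical Review Letters},
23:880--884, 1969.

\bibitem[Evans(2016)]{evans16}
R.~J. Evans. Graphs for margins of Bayesian networks. \emph{Scandinavian
Journal of Statistics}, 43:625--648, 2016.

\bibitem[Evans(2023)]{evans23}
R.~J. Evans. Latent-free equivalent mDAGs. \emph{Algebraic Statistics},
14:3--16, 2023.

\bibitem[Finner(1992)]{finner92}
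H.~Finner. A generalization of H\"older's inequality and some probability
inequalities. \emph{Annals of Probability}, 20:1893--1901, 1992.

\bibitem[Fritz(2012)]{fritz12}
T.~Fritz. Beyond Bell's theorem: correlation scenarios. \emph{New Journal of
Physics}, 14:103001, 2012.

\bibitem[Gachechiladze et~al.(2020)]{gachechiladze20}
M.~Gachechiladze, N.~Miklin, and R.~Chaves. Quantifying causal influences in
the presence of a quantum common cause. \emph{Physical Review Letters},
125:230401, 2020.

\bibitem[Henson et~al.(2014)]{henson14}
J.~Henson, R.~Lal, and M.~F. Pusey. Theory-independent limits on correlations
from generalized Bayesian networks. \emph{New Journal of Physics}, 16:113043,
2014.

\bibitem[Kang and Tian(2006)]{kang06}
C.~Kang and J.~Tian. Inequality constraints in causal models with hidden
variables. In \emph{Proceedings of UAI}, 2006. arXiv:1206.6829.

\bibitem[Khanna et~al.(2025)]{khanna25}
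S.~Khanna, M.~Pusey, and R.~Colbeck. Closing the problem of which causal
structures of up to six total nodes have a classical-quantum gap.
arXiv:2512.04058, 2025.

\bibitem[Lauand et~al.(2024a)]{lauand24fusion}
P.~Lauand, B.~N. Bekele, and E.~Wolfe. Quantum nonclassicality from causal data
fusion. arXiv:2405.19252, 2024a.

\bibitem[Lauand et~al.(2024b)]{lauand24uc}
P.~Lauand, D.~Poderini, R.~Rabelo, and R.~Chaves. A minimal example of quantum
non-classicality without freedom of choice. arXiv:2404.12790, 2024b.

\bibitem[Popescu and Rohrlich(1994)]{popescu94}
S.~Popescu and D.~Rohrlich. Quantum nonlocality as an axiom. \emph{Foundations
of Physics}, 24:379--385, 1994.

\bibitem[Renou et~al.(2019)]{renou19}
M.-O. Renou, Y.~Wang, S.~Boreiri, S.~Beigi, N.~Gisin, and N.~Brunner. Limits on
correlations in networks for quantum and no-signaling resources. \emph{Physical
Review Letters}, 123:070403, 2019.

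\bibitem[Richardson and Robins(2013)]{richardson13}
T.~S. Richardson and J.~M. Robins. Single world intervention graphs (SWIGs).
Working Paper 128, CSSS, University of Washington, 2013.

\bibitem[Rosset et~al.(2018)]{rosset18}
D.~Rosset, N.~Gisin, and E.~Wolfe. Universal bound on the cardinality of local
hidden variables in networks. \emph{Quantum Information and Computation},
18:910--926, 2018.

\bibitem[Shpitser and Pearl(2009)]{shpitser09}
I.~Shpitser and J.~Pearl. Effects of treatment on the treated: identification
and generalization. In \emph{Proceedings of UAI}, 2009.

\bibitem[Tian and Pearl(2002)]{tian02}
J.~Tian and J.~Pearl. On the testable implications of causal models with hidden
variables. In \emph{Proceedings of UAI}, 2002.

\bibitem[Tian et~al.(2006)]{tian06}
J.~Tian, C.~Kang, and J.~Pearl. A characterization of interventional
distributions in semi-Markovian causal models. In \emph{Proceedings of AAAI},
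2006.

\bibitem[Van~Himbeeck et~al.(2019)]{himbeeck19}
T.~Van~Himbeeck, J.~Bohr Brask, S.~Pironio, R.~Ramanathan, A.~B. Sainz, and
E.~Wolfe. Quantum violations in the instrumental scenario and their relations
to the Bell scenario. \emph{Quantum}, 3:186, 2019.

\bibitem[Weilenmann and Colbeck(2018)]{weilenmann18}
M.~Weilenmann and R.~Colbeck. Non-Shannon inequalities in the entropy vector
approach to causal structures. \emph{Quantum}, 2:57, 2018.

\end{thebibliography}

\appendix

\section{Operator representation} \label{sec:dilation}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Let $I_n$ be the tensor product of the systems entering the vertex $n$.  If $n$
is latent, let $O_n$ be the tensor product of those leaving it.  If $n$ is
observed, let $O_n$ be a register with basis $\X_n$, and regard the measurement
as a channel that writes its outcome there.

By Stinespring's theorem, each of the finitely many channels at $n$ is an
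isometry $I_n \to O_n \otimes Z_n$ followed by discarding $Z_n$, and one
finite-dimensional space $Z_n$ serves for all of them.  Put
$H_n = O_n \otimes Z_n$, let $I'_n$ be a copy of $I_n$, and fix unit vectors
$\psi_n \in H_n$ and $\iota_n \in I'_n$.  For each of these isometries $\Lambda$,
the map $\zeta \otimes \psi_n \mapsto \Lambda\zeta \otimes \iota_n$ extends to a
unitary
\[
I_n \otimes H_n \longrightarrow O_n \otimes Z_n \otimes I'_n .
\]

Given $x$, compose the appropriate unitaries in any order that places each
vertex after its latent parents.  The result $\mathsf{U}(x)$ does not depend on
the order, since two such orders are connected by exchanges of unitaries that
act on different factors.  It maps $\bigotimes_n H_n$ onto the product of the
outcome registers and the discarded spaces.  Define
\[
\Pi_v^t(x) = \mathsf{U}(x)^* \, |t\rangle\langle t|_{O_v} \, \mathsf{U}(x).
\]
These projectors sum to the identity over $t$, and they satisfy (ii).

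The set $A(v)$ contains the latent parents of all its members, so we may choose
an order that begins with $A(v)$.  The later unitaries do not act on $O_v$, and
they cancel from the formula for $\Pi_v^t(x)$.  Those that remain involve only
the factors $H_n$ with $n \in A(v)$, and the coordinates $x_{\pa(v)}$.  This
proves (i).

For a classical model with finite $U_n$, let $H_n$ have a basis indexed by the
values $k$ of $U_n$, and let $\psi_n$ have coordinates $\sqrt{\Prob(U_n = k)}$.
Take $\Pi_v^t(x)$ to be multiplication by the indicator of
$\{f_v(x_{\pa(v)}, U_{A(v)}) = t\}$.
\end{proof}

\section{Proofs of the operator lemmas} \label{sec:other}

We write $H_S$ and $\psi_S$ for tensor products over a set of vertices $S$.

\begin{proof}[Proof of Lemma \ref{lem:bell}]
Let $M$ be the complement of $S \cup T$.  We have
$P_i\Psi = \phi_i \otimes \psi_M \otimes \psi_T$ and
$R_j\Psi = \psi_S \otimes \psi_M \otimes \chi_j$, for some non-zero
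$\phi_i \in H_S$ and $\chi_j \in H_T$.  Since $P_i$ acts trivially on $T$, it
follows that $P_iR_j\Psi = \phi_i \otimes \psi_M \otimes \chi_j$.  By (iii),
$c_{ij}$ is the expectation of $X_iY_j$ in the normalization of this vector.

Let $\tilde X_i$ be the operator on $H_M$ obtained from $X_i$ by taking the
partial expectation in $\phi_i/\|\phi_i\|$.  Define $\tilde Y_j$ from $Y_j$ and
$\chi_j$ in the same way.  These are Hermitian operators of norm at most one.
Because $X_i$ acts trivially on $T$ and $Y_j$ acts trivially on $S$, we have
$c_{ij} = \langle \psi_M, \tilde X_i \tilde Y_j \psi_M \rangle$.  Hence
\begin{align*}
\sigma
&\leq \|(\tilde Y_0 + \tilde Y_1)\psi_M\| + \|(\tilde Y_0 - \tilde Y_1)\psi_M\|\\
&\leq 2 \big( \|\tilde Y_0 \psi_M\|^2 + \|\tilde Y_1 \psi_M\|^2 \big)^{1/2}
\leq 2\sqrt2,
\end{align*}
by the Cauchy--Schwarz inequality and the parallelogram law.

If the original operators are diagonal, then so are $\tilde X_i$ and
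$\tilde Y_j$, with entries in $[-1,1]$.  Each entry of
$\tilde X_0(\tilde Y_0 + \tilde Y_1) + \tilde X_1(\tilde Y_0 - \tilde Y_1)$ is
then at most $2$, because $|y_0+y_1| + |y_0-y_1| \leq 2$ for
$y_0,y_1 \in [-1,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:and}]
Since $P\Phi$ avoids $S_1$, a Schmidt decomposition gives
\[
P\Phi = \psi_{S_1} \otimes \sum_k \lambda_k \, e_k \otimes g_k,
\]
where $\lambda_k > 0$ and the families $(e_k)$ in $H_{S_2}$ and $(g_k)$ in
$H_{S_3}$ are orthonormal.  The projector $P$ fixes this vector and acts
trivially on $S_2$, so it fixes each $\psi_{S_1} \otimes g_k$.

Let $\tau$ project $H_{S_3}$ onto the span of the $g_k$, and put
$\Gamma = E_{S_1}\tau$.  Then $\Gamma$ is a projector with $\Gamma \leq P$, so
$\Gamma P = \Gamma$.  It also fixes $P\Phi$, and therefore
$P\Phi = \Gamma P \Phi = \Gamma\Phi$.  Since $\Phi$ avoids $S_3$,
\[
\|P\Psi\| \, \|\Phi\| = \|\Gamma\Phi\|
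= \|E_{S_1}\Phi\| \, \|\tau\psi_{S_3}\|
= \|E_{S_1}\Phi\| \, \|\Gamma\Psi\|
\leq \|E_{S_1}\Phi\| \, \|P\Psi\| .
\]
Thus $\|E_{S_1}\Phi\| \geq \|\Phi\|$, which forces $E_{S_1}\Phi = \Phi$.
\end{proof}

\end{document}
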